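\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Blow-up for the inviscid Oldroyd--B model]{Finite-time blow-up for the two-dimensional inviscid Oldroyd--B model with stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

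\begin{abstract}
The inviscid Oldroyd--B model in $\R^2$ with a full Laplacian in the stress equation has global smooth solutions for small data, and for all data if the bilinear term $Q(\tau,\nabla u)$ is deleted. Whether the complete system is globally regular for arbitrary data has been open since the work of Elgindi and Rousset. We show that it is not. For every slip parameter $b\ne0$, including the upper-convected case $b=1$, and with or without stress damping, there are $C_c^\infty$ data whose stress becomes unbounded in finite time. No force and no boundary are involved. The initial stress may be any rotation-equivariant tensor in $C_c^\infty$ whose conformation tensor $\Id+2b\tau_0$ has a negative eigenvalue at the origin, however small. The case of a nonnegative conformation tensor is not decided here. The proof uses circular flows. Tiny oscillations in the initial velocity force the stress to become anisotropic at many scales, and angular diffusion turns this anisotropy into an inverse-square source for the square root of the determinant of the conformation tensor.
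\end{abstract}

\maketitle

\section{Introduction}

In two dimensions the size of the data plays no role in the regularity theory of a Newtonian fluid. With or without viscosity the vorticity obeys a maximum principle, and smooth solutions of the Euler and Navier--Stokes equations exist for all time (see \cite{BCD}). In a viscoelastic fluid the vorticity is forced by a stress which the flow itself stretches, and the maximum principle is lost. Diffusion of the stress opposes the stretching, and one would like to know whether it restores global regularity.

We study this question for the inviscid Oldroyd--B system
\begin{equation}\label{eq:OB}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\nabla\cdot\tau,\qquad x\in\R^2,\ t>0,\\
\partial_t\tau+u\cdot\nabla\tau-\eta\Delta\tau+a\tau+Q(\tau,\nabla u)=D(u),\\
\nabla\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric stress tensor $\tau$. The constants $\eta>0$ and $a\ge0$ measure diffusion and damping of the stress. With $(\nabla u)_{ij}=\partial_ju_i$, we write $D(u)$ and $W(u)$ for the symmetric and antisymmetric parts of $\nabla u$, and
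\[
Q(\tau,\nabla u)=\tau W(u)-W(u)\tau-b\bigl(D(u)\tau+\tau D(u)\bigr),\qquad -1\le b\le1 .
\]
The \emph{conformation tensor} is $\sigma=\Id+2b\tau$. By the standard energy method, data in $H^s$, $s>2$, generate a unique maximal solution in $C([0,T^*);H^s)$. For data in $H^\infty=\bigcap_sH^s$, the lifespan $T^*$ does not depend on $s$.

Elgindi and Rousset \cite{ER} found a combination of the vorticity and the stress in whose equation the highest-order coupling cancels. With it they proved global regularity for all data when $Q$ is deleted, and for small data when $Q$ is kept and $a>0$. Constantin, Wu, Zhao and Zhu removed the damping and allowed a fractional diffusion $(-\Delta)^\beta$, $\frac12\le\beta\le1$. For \eqref{eq:OB} their result reads as follows.

\begin{proposition}[\cite{CWZZ}]\label{prop:small}
Let $a=0$ and $s>2$. If $\|u_0\|_{H^s}+\|\tau_0\|_{H^s}$ is sufficiently small, then $T^*=\infty$ and the solution is bounded in $H^s$.
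\end{proposition}

Misio{\l}ek, Wu and Yu \cite{MWY} recently showed that on this small ball the solution map is Lipschitz in $H^{s-(2\beta-1)}$, uniformly in time. In that respect the system resembles the Navier--Stokes equations. Further global results under smallness conditions are in \cite{DLY,CLYY,LL}. For large data, Constantin and Kliegl \cite{CK} proved global regularity when $b=1$, a viscosity is added, and the conformation tensor is nonnegative. To our knowledge, it has remained unknown whether \eqref{eq:OB} itself is globally regular for arbitrary smooth data.

\medskip
\noindent\textbf{Main result.}
We answer this question in the negative for every $b\neq0$. A tensor field is \emph{equivariant} if $\tau(Ox)=O\tau(x)O^\top$ for all rotations $O$.

\begin{theorem}\label{thm:main}
Let $\eta>0$, $a\ge0$, $0<|b|\le1$ and $T>0$. Let $\tau_0\in C_c^\infty(\R^2)$ be symmetric and equivariant, and suppose that $\Id+2b\tau_0(0)$ has a negative eigenvalue. Then there is a divergence-free $u_0\in C_c^\infty(\R^2)$, supported in the support of $\tau_0$, for which the maximal smooth solution of \eqref{eq:OB} satisfies
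\[
T^*\le T\qquad\text{and}\qquad\limsup_{t\uparrow T^*}\|\tau(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\eta>0$, $a\geq0$ and $0<|b|\le1$. For every $\delta>0$ there are smooth data supported in $\{|x|\le\delta\}$, with $\Id+2b\tau_0\ge-\delta\,\Id$ everywhere, such that $T^*\le\delta$. In particular, \eqref{eq:OB} is not globally well-posed in any $H^s$, $s>2$, and the smallness assumption in Proposition~\ref{prop:small} cannot be dropped.
\end{corollary}

\noindent\textbf{Remarks on Theorem~\ref{thm:main}.}

\smallskip
\noindent\emph{(a) The sign of the conformation tensor.}
The Cauchy problem is posed in \cite{ER,CWZZ,MWY} for symmetric $\tau_0$ with no sign condition, and this is the problem settled here. Stresses that come from the dumbbell model have $\sigma\ge0$, a property preserved by \eqref{eq:OB}. Our data violate it, and global regularity under the extra assumption $\sigma|_{t=0}\ge0$ is left open. Corollary~\ref{cor:main} shows that such an assumption could not be relaxed by any amount. Loss of positivity is a familiar source of instability in viscoelastic computations \cite{DM}, and stress diffusion is often added to stabilize them \cite{SB}. For the inviscid equations, no amount of diffusion makes every small loss of positivity harmless.

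\smallskip
\noindent\emph{(b) The nature of the singularity.}
When $\eta=0$, an indefinite conformation tensor causes Hadamard instability \cite{JRS,DM}. For $\eta>0$ the problem is locally well-posed whatever the sign, and what we obtain is nonlinear blow-up of the amplitude of $\tau$. The diffusion itself takes part in the mechanism. We obtain no rate or profile, and we do not claim stability. The restriction $b\neq0$ is necessary within our symmetry class; see Remark~\ref{rmk:b0}.

\smallskip
\noindent\emph{(c) Ideas taken from earlier work.}
The unknown $G$ below is the analogue, for circular flows, of the one in \cite{ER}. The insensitivity of $\det\sigma$ to stretching is the basis of the known entropy estimates \cite{HL}. Amplification of very small oscillations of high frequency drives the construction of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} and the recent unforced singularities for the Euler and porous media equations, due to OpenAI and others; see \cite{ABC,Dai,Zheng} and the references there. We also place oscillations in the data, but we use them only to derive an a priori inequality. The last step is modeled on the nonexistence theorem of Baras and Goldstein for inverse-square potentials \cite{BG}, and one intermediate bound uses a doubling argument in the manner of \cite{PQS}.

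\medskip
\noindent\textbf{Outline of the proof.}
For circular flows, short waves of the velocity grow at a rate $K$ which is an affine function of the stress. This rate is positive where $\sigma$ is negative and nearly isotropic. If the initial velocity contains a suitable lacunary series, then $\int K\,dt$ can be large only if the stress has been extremely large or $K$ has often been negative (Proposition~\ref{prop:seed}). A negative conformation tensor must therefore either grow very fast or become anisotropic.

The function $z=\frac12\sqrt{\det\sigma}$ is a supersolution of a heat equation whose source is the anisotropy divided by $|x|^2$. Since $|x|^{-2}$ is not locally integrable in the plane, anisotropy on many scales doubles $\int z\,dt$ on a disc of half the radius. The doubling times are summable. Finitely many strong shear layers start the process. Throughout, $\sigma$ has to stay negative near the origin for a time independent of the strength of these layers. This is Proposition~\ref{prop:sign}, whose proof is hardest when $|b|=1$.

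\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} derives the equations of circular flows and records a continuation criterion and some heat estimates. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and closes with the case $b=0$.

\section{Preliminaries}\label{sec:prelim}

Rescaling $x$ and $t$ by $\eta$, which replaces $a$ by $a\eta$, we assume $\eta=1$. We use polar coordinates $(r,\theta)$ and write
\[
\DD_\ell=\{|x|\le\ell\},\qquad I(r_0,\ell)=[r_0-\ell,r_0+\ell],\qquad \bar f(r,t)=\int_0^tf(r,s)\,ds .
\]
The interval concentric with $I$ and half as long is $\frac12I$. Norms on intervals are one-dimensional, $H^{-1}(I)$ is the dual of $H^1_0(I)$, and $L^pX=L^p(0,t;X)$. Recall that in one dimension $H^1$ embeds in $L^\infty$ and acts on $H^{-1}$ by multiplication. Until further notice, $C$ depends only on $a$ and $b$, and $C_N$ also on an integer $N$.

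Let $u_0=v_0(r)e_\theta$ and let $\tau_0$ be equivariant, both in $H^\infty$. By uniqueness and incompressibility the solution keeps this form; we call it a \emph{circular solution}. Set
\[
E_1=e_r\otimes e_r-e_\theta\otimes e_\theta,\qquad E_2=e_r\otimes e_\theta+e_\theta\otimes e_r,
\]
and define radial functions $v,\gamma,q,n,m$ by
\[
u=ve_\theta,\quad \gamma=\partial_rv-\frac vr,\quad \tau=\tfrac12(\tr\tau)\Id-nE_1-mE_2,\quad q=-\tfrac12(1+b\tr\tau).
\]
Thus $\sigma=-2(q\,\Id+bnE_1+bmE_2)$, and $\sigma\le0$ means $q\ge|b|(n^2+m^2)^{1/2}$. Smoothness gives $n,m=O(r^2)$ at the origin. A direct computation yields $D(u)=\frac\gamma2E_2$ and
\[
u\cdot\nabla\tau+\tau W-W\tau=\gamma(nE_2-mE_1),\qquad D\tau+\tau D=\gamma\bigl(\tfrac12(\tr\tau)E_2-m\,\Id\bigr).
\]
Moreover $\Delta(fE_i)=(Lf)E_i$ for radial $f$, where $L=\Delta-4r^{-2}$. The radial part of the momentum equation only determines the pressure. With
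\[
K:=q+n,
\]
the rest of \eqref{eq:OB} becomes
\begin{equation}\label{eq:red}
\begin{aligned}
(\partial_t-\Delta+a)q&=b^2\gamma m-\tfrac a2,&\qquad (\partial_t-L+a)n&=-\gamma m,\\
(\partial_t-L+a)m&=K\gamma,& \partial_tv&=-\partial_rm-\tfrac2rm .
\end{aligned}
\end{equation}
For $w=(q,n,m)$ the first three equations read
\begin{equation}\label{eq:w}
(\partial_t-\Delta)w=\gamma\mathsf Aw-r^{-2}\mathsf Bw-aw-(\tfrac a2,0,0),
\end{equation}
with $\mathsf Aw=(b^2m,-m,K)$ and $\mathsf Bw=(0,4n,4m)$.

We need three consequences. First, $\partial_t\gamma=-Lm$, so $G:=\gamma+m$ solves an ordinary differential equation at each radius:
\begin{equation}\label{eq:G}
\partial_tG=K\gamma-am=KG-(K+a)m .
\end{equation}
Second, there is a local energy identity,
\begin{equation}\label{eq:energy}
\partial_t\bigl(\tfrac{b^2}2v^2-q\bigr)=-\Delta q+a\bigl(q+\tfrac12\bigr)-\tfrac{b^2}r\partial_r(rmv).
\end{equation}
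All these equations are unchanged when a constant multiple of $r$ is subtracted from $v$. In local estimates near a radius $r_0$ we therefore assume $v(r_0,0)=0$, so that $v(\cdot,0)$ is controlled by $\gamma(\cdot,0)$. Third,
\begin{equation}\label{eq:K}
(\partial_t-L+a)K=4r^{-2}q-\tfrac a2\qquad\text{if }|b|=1 .
\end{equation}

\begin{lemma}\label{lem:cont}
If a circular solution has $T^*<\infty$, then $\tau$ is unbounded on $\R^2\times[0,T^*)$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ is bounded. By \eqref{eq:G}, so are $G$, $\gamma$ and $D(u)$. The $L^2$ energy estimate then bounds $(u,\tau)$ in $L^2$. Fix $s>2$ and put $\mathcal H=e+\|u\|_{H^s}^2+\|\tau\|_{H^s}^2$. Since $\Delta u=2\nabla\cdot D(u)$, we have $\|u\|_{L^\infty}\lesssim1$ and, by the usual logarithmic inequality \cite{BCD}, $\|\nabla u\|_{L^\infty}\lesssim\log\mathcal H$. The product estimates give
\[
\|u\otimes\tau\|_{H^s}+\|Q\|_{H^{s-1}}\lesssim\mathcal H^{1/2}+\|\nabla u\|_{L^\infty}\|\tau\|_{H^{s-1}} .
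\]
In the $H^s$ energy estimate these terms are paired with $\|\tau\|_{H^{s+1}}$, which the diffusion absorbs. As $\|\tau\|_{H^{s-1}}^2\lesssim\mathcal H^{1-1/s}$, we obtain
\[
\mathcal H'\lesssim\mathcal H\log\mathcal H+\mathcal H^{1-1/s}\log^2\mathcal H\lesssim\mathcal H\log\mathcal H .
\]
Hence $\mathcal H$ is bounded, which contradicts the maximality of $T^*$.
\end{proof}

\begin{lemma}\label{lem:heat}
Let $I=I(r_0,\ell)$ with $0<2\ell\le r_0\le1$, let $t\le1$, and let $I'$ be a concentric interval, shorter by a fixed ratio on which the constants may depend. Let $f$ be smooth and let $g$ be $(\partial_t-\Delta+a)f$ or $(\partial_t-L+a)f$. Then
\[
\|f\|_{\mathcal X(I')}\le C\ell^{-C}\bigl(\|g\|_{\mathcal Y(I)}+\|f\|_{L^1L^1(I)}+\|f(0)\|_{C^1(I)}\bigr)
\]
for each of the following pairs $(\mathcal Y,\mathcal X)$:
\[
\begin{aligned}
&\text{\rm(i) }(L^1L^1,\ L^{5/4}H^1),&\qquad&\text{\rm(ii) }(L^pH^{-1},\ L^pH^1),\quad p=\tfrac54\text{ or }8,\\
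&\text{\rm(iii) }(L^1H^1,\ L^\infty H^1),&&\text{\rm(iv) }(L^8H^{-1},\ L^\infty L^\infty).
\end{aligned}
\]
Also, if $\partial_tf-\partial_\xi^2f=g$ on $[-2,2]\times[0,t]$, with $t>0$ arbitrary, then
\begin{equation}\label{eq:heatN}
\|f(t)\|_{C^{N+1}[-1,1]}\le C_N\Bigl(\|f(0)\|_{C^{N+1}}+\sup_{s\le t}\bigl(\|f(s)\|_{L^\infty}+\|g(s)\|_{H^N}\bigr)\Bigr),
\end{equation}
where the norms on the right are taken over $[-2,2]$.
\end{lemma}

\begin{proof}
Either $e^{at}f$ or $e^{at+2i\theta}f$ solves a heat equation on an annulus. Multiply by a radial cutoff equal to one near $I'$ and apply Duhamel's formula. The terms with derivatives of the cutoff are supported at distance $\gtrsim\ell$ from $I'$, so they contribute at most $C\ell^{-C}\|f\|_{L^1L^1}$ in $L^\infty C^1(I')$. For the remaining terms, (iii) is immediate and (ii) is maximal $L^p$ regularity. For (i) and (iv), use the one-dimensional embeddings $L^1\subset H^{-11/20}$ and $H^{11/20}\subset L^\infty$, which apply to functions of this form on the annulus. In both cases $e^{s\Delta}$ must gain $31/20$ derivatives, at the cost $s^{-31/40}\in L^{5/4}(0,1)$. The proof of \eqref{eq:heatN} is the same, with an additional cutoff in time if $t>1$, because $\|e^{s\partial_\xi^2}\|_{H^N\to C^{N+1}}\le C_Ns^{-3/4}$ for $s\le1$.
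\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $0<|b|\le1$, and we abbreviate
\[
P:=q+b^2n,\qquad \kappa:=1-b^2 .
\]
From \eqref{eq:red},
\begin{equation}\label{eq:PK}
\begin{aligned}
(\partial_t-\Delta+a)P&=-4b^2r^{-2}n-\tfrac a2,\\
(\partial_t-\Delta+a)K&=-4r^{-2}n-\tfrac a2-\kappa\gamma m .
\end{aligned}
\end{equation}
In particular, the terms containing $\gamma$ cancel in the equations for $P$ and $K^2+\kappa m^2$.

\subsection{Local boundedness}
Where $\sigma\le0$, a space-time integral of $q$ controls the stress pointwise, with a polynomial loss.

\begin{lemma}\label{lem:local}
Let $I=I(r_0,\ell)$ with $0<2\ell\le r_0\le1$, let $t\le1$ and $B\ge2/\ell$. Suppose that a circular solution satisfies $\sigma\le0$ on $I\times[0,t]$ and
\[
\|q\|_{L^1L^1(I)}+\|w(0)\|_{C^1(I)}\le B .
\]
Then $\|K\|_{L^{5/4}L^\infty(\frac12I)}\le B^C$. If also $\|G(0)\|_{L^\infty(I)}\le B$, then $|w|\le B^C$ on $\frac12I\times[0,t]$.
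\end{lemma}

\begin{proof}
Note that $|w|\le Cq$. If $|b|<1$, then $U=(1+P^2+K^2+\kappa m^2)^{1/2}$ is a convex function of $w$, comparable to $1+|w|$. By \eqref{eq:red} and \eqref{eq:PK}, $(\partial_t-\Delta)U\le C\ell^{-2}U$ on $I$. The local maximum principle for subsolutions, on parabolic cylinders of radius $\ell/2$, gives both claims.

Let $|b|=1$. We write $f\in\mathcal X$ to mean that the norm of $f$ in $\mathcal X$ is at most $B^C$. The interval is shortened slightly at each of finitely many steps, and always contains $\frac12I$. By \eqref{eq:K} and Lemma~\ref{lem:heat}(i), $K\in L^{5/4}H^1$. This proves the first claim.

For the second, $m^2\le q^2-n^2\le2Kq$ gives $m\in L^1L^2$. Therefore
\[
v=v(0)-(\partial_r+2/r)\bar m\in L^\infty H^{-1}.
\]
Let $\chi$ be a cutoff, $0\le\chi\le1$, supported where these bounds hold, and put
\[
X(s)=\|\chi G(s)\|_{H^{-1}(\R)}+\|\chi m(s)\|_{H^{-1}(\R)},\qquad X^*=\sup_{s\le t}X(s).
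\]
Both $\partial_t(\chi G)$ and $(\partial_t-\partial_r^2)(\chi m)$ equal $K\chi(G-m)$ up to terms bounded in $H^{-1}$ by $B^C\|m\|_{L^2}$. Hence, for $s'\le s$,
\[
X(s)\le X(s')+B^C\int_{s'}^s\bigl(\|K\|_{H^1}X+\|m\|_{L^2}\bigr).
\]
Since $K\in L^{5/4}H^1$, Gronwall's lemma gives $X(s)\le2X(s')+B^C$ whenever $s-s'\le h$, for some $h\ge B^{-C}$. Average over $s'\in[s-h,s]$, or take $s'=0$ if $s\le h$. This gives
\begin{equation}\label{eq:Xstar}
X^*\le B^C\Bigl(1+\int_0^tX\,ds\Bigr).
\end{equation}
The identity $\partial_r(\chi v)=\chi(G-m)+(\chi'+\chi/r)v$ shows that
\[
\|\chi v\|_{L^2}\le X+B^C,\qquad X\le\|\chi v\|_{L^2}+2\|m\|_{L^2}+B^C .
\]
Integrating \eqref{eq:energy} against $\chi^2r\,dr$ and in time, we find
\[
\|\chi v(s)\|_{L^2}^2\le B^C\Bigl(1+\|q(s)\|_{L^1}+\int_0^s\|m\|_{L^2}\|\chi v\|_{L^2}\Bigr)\le B^C\bigl(1+\|q(s)\|_{L^1}+X^*\bigr).
\]
Thus $\int_0^tX\le B^C(1+X^*)^{1/2}$, and \eqref{eq:Xstar} yields $X^*\le B^C$. So $\gamma\in L^\infty H^{-1}$. Now apply Lemma~\ref{lem:heat} to \eqref{eq:red} and \eqref{eq:K}, using (ii), (ii), (iii), (ii) and (iv) in turn. We obtain successively
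\[
m\in L^{5/4}H^1,\quad q\in L^{5/4}H^1,\quad K\in L^\infty H^1,\quad m\in L^8H^1,\quad q\in L^\infty L^\infty .\qedhere
\]
\end{proof}

\subsection{Amplification of short waves}
For a radius $r_0$ and a time $t$, let
\[
k_\pm=\int_0^tK_\pm(r_0,s)\,ds,\qquad K_\pm=\max\{\pm K,0\}.
\]
The next lemma says that if $k_+$ is large while $k_-$ and the stress are moderate, then $G(0)$ must have been close to a function with one more derivative. No sign condition is needed.

\begin{lemma}\label{lem:amp}
Let $N\ge1$, $M\ge10$, $2/M\le r_0\le1$, $t\le1$ and $I=I(r_0,1/M)$. Suppose that a circular solution satisfies $|w|\le M$ on $I\times[0,t]$ and
\[
\|G(0)\|_{C^N(I)}+\|w(0)\|_{C^{N+1}(I)}\le M .
\]
Then $G(0)=g_1+g_2$ on an interval $I_*=I(r_0,\ell_*)\subset I$ with $\ell_*\ge M^{-C_N}$, where
\[
\|g_1\|_{C^{N+1}(I_*)}\le M^{C_N}e^{k_-},\qquad\|g_2\|_{H^{-1}(I_*)}\le M^{C_N}e^{k_--k_+}.
\]
\end{lemma}

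\begin{proof}
\emph{Step 1: low norms.} Let $\chi$ be a cutoff in $I$, equal to one on $\frac12I$. By \eqref{eq:energy},
\[
\|\chi v(s)\|_{L^2}^2\le M^C+M^C\int_0^s\|\chi v\|_{L^2},
\]
so $\|v\|_{L^\infty L^2(\frac12I)}\le M^C$. Next let $\chi$ be a cutoff in $\frac12I$, equal to one on $\frac14I$, and test \eqref{eq:w} with $\chi^2w\,r\,dr$. After an integration by parts, the term containing $\gamma=\partial_rv-v/r$ is at most $M^C(1+\|\chi\partial_rw\|_{L^2})$. Hence $\|\partial_rw\|_{L^2L^2(\frac14I)}\le M^C$. It follows that
\begin{equation}\label{eq:osc}
F(r,s):=\bar K(r,s)-\bar K(r_0,s)\quad\text{satisfies}\quad\|F\|_{L^\infty H^1(\frac14I)}\le M^C .
\end{equation}
Let $I_0=I(r_0,\ell)\subset\frac14I$, where $\ell$ is a negative power of $M$ to be fixed below, small enough that $|F|\le1$ on $I_0$. Put $\EE(s)=\exp\int_0^sK_+(r_0,s')\,ds'$. Then
\begin{equation}\label{eq:prop}
e^{\bar K(r,s)-\bar K(r,s')}\le e^2\,\EE(s)/\EE(s'),\qquad r\in I_0,\ s'\le s .
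\end{equation}

\emph{Step 2: high norms.} We claim that the high norms grow only linearly in $\EE$:
\begin{equation}\label{eq:tame}
\|w(s)\|_{C^{N+1}(\frac12I_0)}\le M^{C_N}\EE(s).
\end{equation}
Consider the finite quantity
\[
\mathcal N=\sup_{y\in I_0,\ s\le t}\dist(y,\partial I_0)^{N+1}\,\EE(s)^{-1}\,|\partial_r^{N+1}w(y,s)| .
\]
Fix an interior point $y$ of $I_0$, let $\rho=\frac14\dist(y,\partial I_0)$, and write $r=y+\rho\xi$. In the rest of this step, derivatives and norms refer to $\xi\in[-2,2]$. The function $\tilde G=\rho^2G$ equals $\partial_\xi V$, where
\[
V=\rho v+\rho^2\int_0^\xi(m-v/r)\,d\xi' .
\]
By Step 1, $\|V\|_{L^2}\le\varsigma:=\ell^{1/2}M^C$, with a fixed $C\ge1$. Set
\[
X=\varsigma+\|\tilde G\|_{H^N},\quad Y=M+\|w\|_{C^{N+1}},\quad X^*=\sup_{s\le t}\frac X\EE,\quad Y^*=\sup_{s\le t}\frac Y\EE .
\]
Interpolation gives $Y^*\le C_N(M+\mathcal N)$. It also gives, for $i+j\le N$ and $\alpha=j/(N+1)$,
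\begin{equation}\label{eq:GN}
\|\partial^i\tilde G\,\partial^jw\|_{L^2}\le\|V\|_{H^{N+1-j}}\|w\|_{C^j}\le C_N(MX)^{1-\alpha}(\varsigma Y)^\alpha .
\end{equation}
If $j\ge1$, the right side is at most $\nu X+C_{N,\nu}M^N\varsigma Y$ for every $\nu\in(0,1)$. By \eqref{eq:G}, for $i\le N$,
\[
(\partial_t-K)\partial^i\tilde G=[\partial^i,K]\tilde G-\rho^2\partial^i\bigl((K+a)m\bigr).
\]
The commutator contains only terms with $j\ge1$. The last term is at most $C_N\rho^2MY\le C_N\varsigma Y$, and $X(0)\le C_N\varsigma$. Duhamel's formula, \eqref{eq:prop} and $t\le1$ give
\[
X^*\le C_N\nu X^*+C_{N,\nu}M^N\varsigma Y^* .
\]
With $\nu$ small, $X^*\le C_NM^N\varsigma Y^*$.

In the new variable, \eqref{eq:w} reads $\rho^2\partial_tw-\partial_\xi^2w=g$, where
\[
g=(\tilde G-\rho^2m)\mathsf Aw+\frac\rho r\,\partial_\xi w-\frac{\rho^2}{r^2}\mathsf Bw-\rho^2\bigl(aw+(\tfrac a2,0,0)\bigr).
\]
Since $\rho/r\le\ell M\le\min\{1,\varsigma\}$, estimate \eqref{eq:GN} gives $\|g\|_{H^N}\le C_N(MX+\varsigma Y)$. Apply \eqref{eq:heatN} in the time variable $s/\rho^2$, use that $\EE$ is nondecreasing, and take the supremum over $y$. The result is
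\[
\mathcal N\le C_NM+C_NM^{N+1}\varsigma\,(M+\mathcal N).
\]
Now fix $\ell=M^{-C_N'}$ so that $C_NM^{N+1}\varsigma\le\frac12$. Then $\mathcal N\le C_NM$, and \eqref{eq:tame} follows.

\emph{Step 3: the decomposition.} Let $I_*=\frac12I_0$. By \eqref{eq:G}, $G(0)=g_1+g_2$ with
\[
g_1=\int_0^te^{-\bar K(r_0,s)}e^{-F}(K+a)m\,ds,\qquad g_2=e^{k_--k_+}e^{-F(t)}G(t).
\]
By \eqref{eq:tame}, $\|F(s)\|_{C^{N+1}(I_*)}\le M^{C_N}\EE(s)$. Since $|F|\le1$ and $|w|\le M$, the Moser inequalities for products and compositions, which are linear in the top norm, give
\[
\|e^{-F}(K+a)m\|_{C^{N+1}(I_*)}\le M^{C_N}\EE(s).
\]
As $e^{-\bar K(r_0,s)}\EE(s)\le e^{k_-}$, the bound on $g_1$ follows. Step 1 gives $\|G(t)\|_{H^{-1}(I_*)}\le M^C$, and together with \eqref{eq:osc} this bounds $g_2$.
\end{proof}

From now on $\tau_0$ is the stress in Theorem~\ref{thm:main}, and $C$ may also depend on it. We choose a smooth velocity whose Fourier coefficients decay only slightly faster than every power.

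\begin{proposition}\label{prop:seed}
There is a radial function $\Omega^\sharp\in C^\infty(\R^2)$ such that $\gamma^\sharp=r\partial_r\Omega^\sharp$ has the following property. Let $M\ge10$, $2/M\le r_0\le1$, $t\le1$ and $I=I(r_0,1/M)$. Suppose that a circular solution with initial stress $\tau_0$ satisfies $\gamma(0)=\gamma^\sharp$ on $I$ and $|w|\le M$ on $I\times[0,t]$. Then
\begin{equation}\label{eq:seed}
k_+\le C\Lambda\log\Lambda,\qquad\text{where }\Lambda=\log M+k_- .
\end{equation}
\end{proposition}

\begin{proof}
Let $3\le j_1<j_2<\cdots$ be integers. We will require only that each $j_N$ be sufficiently large in terms of $N$, $j_{N-1}$, $\tau_0$, $a$ and $b$. Put $\epsilon_j=2^{-j(N+1/2)}$ for $j_N\le j<j_{N+1}$, and
\[
\Omega^\sharp=\sum_{j\ge j_1}2^{-j}\epsilon_j\cos(2^jr),\qquad\text{so that}\qquad\gamma^\sharp=-r\sum_{j\ge j_1}\epsilon_j\sin(2^jr).
\]
The function $\cos|x|$ is smooth with bounded derivatives, so $\Omega^\sharp\in C^\infty(\R^2)$. Whatever the sequence, $\|\gamma^\sharp\|_{C^N[0,2]}\le C_N2^{Nj_N}$. Taking $j_N$ large, we arrange that
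\begin{equation}\label{eq:datanorm}
\|\gamma^\sharp\|_{C^N[0,2]}+2\|w(0)\|_{C^{N+1}[0,2]}\le e^{(N+1)j_N}.
\end{equation}

We claim that there are $c_N,c_N'\ge1$, depending only on $N,a,b$, such that
\begin{equation}\label{eq:claim}
\Lambda\le\Lambda'\ \text{ and }\ j_N\le\Lambda'\le\frac{j_{N+1}}{2c_N}\qquad\Longrightarrow\qquad k_+\le c_N'\Lambda' .
\end{equation}
By \eqref{eq:datanorm}, Lemma~\ref{lem:amp} applies with $e^{(N+1)\Lambda'}\ge M$ in place of $M$. It gives
\[
\gamma^\sharp=g_1-m(0)+g_2\quad\text{on }I_* .
\]
Let $\phi$ be a standard bump function adapted to $I_*$, with integral one. For $j_N\le j<j_{N+1}$, test this identity with $r^{-1}\phi(r)e^{-i2^jr}$. On the left, the frequency $2^j$ contributes a term of modulus $\epsilon_j/2$. All other frequencies are at distance at least $2^{j-1}$ from it, and together they contribute at most $C_N(2^j\ell_*)^{-N-1}$. On the right, integrate by parts $N+1$ times in the term $g_1-m(0)$. Since $k_-\le\Lambda'$, we obtain
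\[
2^{-j(N+1/2)}\le e^{C_N\Lambda'}\bigl(2^{-j(N+1)}+2^je^{-k_+}\bigr).
\]
Take $j=\lceil c_N\Lambda'\rceil$, which lies in $[j_N,j_{N+1})$. If $c_N$ is large, the first term on the right is at most half of the left side, and \eqref{eq:claim} follows.

Now require also that $j_{N+1}\ge2c_Nj_N$ and $\log j_N\ge c_N'+2c_Nc_{N+1}'$. If $\Lambda<j_1$, use \eqref{eq:claim} with $N=1$ and $\Lambda'=j_1$ to get $k_+\le C$. Otherwise $j_N\le\Lambda<j_{N+1}$ for some $N$. If $\Lambda\le j_{N+1}/(2c_N)$, take $\Lambda'=\Lambda$. If not, use \eqref{eq:claim} at level $N+1$ with $\Lambda'=j_{N+1}\le2c_N\Lambda$. In both cases $k_+\le\Lambda\log j_N\le\Lambda\log\Lambda$.
\end{proof}

\subsection{The initial velocity and the sign of the conformation tensor}
Where $\sigma<0$, define
\[
z=\tfrac12\sqrt{\det\sigma}=\bigl(q^2-b^2(n^2+m^2)\bigr)^{1/2},\qquad \Sigma=\frac{b^2(n^2+m^2)}z,\qquad S=\bar\Sigma .
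\]
Thus $S$ measures the accumulated anisotropy. If $|b|<1$, we also use
\[
Z=(\varepsilon^2+K^2+\kappa m^2)^{1/2},\qquad\Pi=P-|b|Z .
\]
At $x=0$, $t=0$ we have $n=m=0$ and, by hypothesis, $q>0$. We can therefore fix $\varepsilon\in(0,1]$ and then $R\in(0,\frac14]$ such that $aR^2\le\varepsilon$ and, on $\DD_{2R}$ at $t=0$,
\[
\sigma<0,\qquad z\ge4\varepsilon,\qquad\text{and }\ \Pi\ge4\varepsilon\ \text{ if }|b|<1 .
\]

Fix a radial cutoff $\zeta$ supported in $\DD_{2R}$ and equal to one on $\DD_R$. Fix also a nonzero $\psi\in C_c^\infty(\frac54,\frac74)$ with $0\le\psi\le1$. For parameters $\ell_0\in(0,R/4]$, $J\in\mathbb N$ and $A>0$, let $\psi_i(r)=\psi(4^ir/\ell_0)$ and
\begin{equation}\label{eq:u0}
u_0=r\,\Omega_0(r)\,e_\theta,\qquad\Omega_0(r)=\zeta\Omega^\sharp-A\sum_{i=1}^J\int_r^\infty\psi_i(r')\frac{dr'}{r'} .
\end{equation}
This field is smooth, divergence-free and supported in $\DD_{2R}\subset\operatorname{supp}\tau_0$. On $\DD_R$ its shear rate is
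\[
\gamma(0)=\gamma^\sharp+A\sum_{i=1}^J\psi_i .
\]
We call the supports of the $\psi_i$ the \emph{layers}; they lie in $\{r<\ell_0/2\}$. From here on we consider the solution with data $(u_0,\tau_0)$. Constants $C$ and $c$ do not depend on $\ell_0$, $J$ or $A$.

Suppose that $\sigma<0$ and $z\ge\varepsilon$ on $\DD_R$. The function $z$ is concave in $w$, and $z\nabla_wz=(q,-b^2n,-b^2m)$ is orthogonal to $\mathsf Aw$. Hence \eqref{eq:w} gives
\[
(\partial_t-\Delta)z\ge\frac{4\Sigma}{r^2}-az-\frac{aq}{2z}.
\]
Since $q^2=z^2+z\Sigma$, we have
\begin{equation}\label{eq:qz}
z\le q\le z+\tfrac12\Sigma .
\end{equation}
Using $a\le\varepsilon R^{-2}$ and setting $a'=a+a/(2\varepsilon)$, we conclude that
\begin{equation}\label{eq:z}
(\partial_t-\Delta+a')z\ge r^{-2}\Sigma\qquad\text{in }\DD_R .
\end{equation}
This includes the origin, because $\det\sigma$ is smooth and positive.

\begin{proposition}\label{prop:sign}
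There is $T_0\in(0,1]$, independent of $\ell_0$, $J$ and $A$, such that $\sigma<0$ and $z\ge\varepsilon$ on $\DD_R$ at all times $t\le T_0$ with $t<T^*$.
\end{proposition}

\begin{proof}
Assume that the conclusion holds on $[0,T']$, where $0<T'\le T_0$ and $T'<T^*$. We will show that, for $T_0$ small,
\begin{equation}\label{eq:bdry}
z(R,t)\ge3\varepsilon\qquad\text{for }t\le T'.
\end{equation}
Then \eqref{eq:z} and the maximum principle give $z\ge3\varepsilon e^{-a'T_0}\ge2\varepsilon$ on $\DD_R\times[0,T']$, and the proposition follows by continuity.

\smallskip
\noindent\emph{The case $|b|<1$.}
By the convexity of $Z$, \eqref{eq:red} and \eqref{eq:PK},
\[
(\partial_t-\Delta)Z\le-\frac{4Kn}{r^2Z}-aZ+\frac{3a}2 .
\]
Consequently
\[
(\partial_t-\Delta)\Pi\ge\frac{4|b|\,n}{r^2}\Bigl(\frac KZ-|b|\Bigr)-a\Pi-2a .
\]
Since $\kappa n=K-P=Z(K/Z-|b|)-\Pi$, we have $n(K/Z-|b|)\ge-2|\Pi|/\kappa$. Thus
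\[
(\partial_t-\Delta)\Pi\ge-C(1+|\Pi|)\qquad\text{for all }r\ge R/2 .
\]
In $\DD_R$ we have $P>0$ and the identity
\begin{equation}\label{eq:zPZ}
\kappa z^2=P^2-b^2(K^2+\kappa m^2).
\end{equation}
It gives $\Pi\ge-\varepsilon$ at $r=R/2$. Compare $\Pi$ with the bounded solution of $(\partial_t-\Delta)f=-C(1+|f|)$ in $\{r>R/2\}$ with boundary value $-\varepsilon$ and a compatible smooth radial datum $f(0)\le\Pi(0)$ equal to $4\varepsilon$ at $r=R$. This function is continuous and does not depend on $u_0$. So $\Pi(R,t)\ge3\varepsilon$ if $T_0$ is small. By \eqref{eq:zPZ}, $z\ge\Pi$ there, which proves \eqref{eq:bdry}.

\smallskip
\noindent\emph{The case $|b|=1$: bounds on an intermediate annulus.}
Now $K\ge0$ in $\DD_R$. Hence $k_-=0$, and $\bar K$ is nonnegative and nondecreasing in time. On $\II=[R/4,R]$ we have $\gamma(0)=\gamma^\sharp$. Put
\[
d(r,t)=\min\bigl\{\dist(r,\partial\II),(T'-t)^{1/2}\bigr\},\qquad\mathcal F=\max_{\II\times[0,T']}d^{1/5}\bar K .
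\]
Take a point $(r_0,t_0)$ with $\ell:=\frac12d(r_0,t_0)>0$. On $I(r_0,\ell)\times[0,t_0+\ell^2]$ we have $d\ge\ell$, so $\bar K\le\mathcal F\ell^{-1/5}$. Test \eqref{eq:K} with a nonnegative cutoff that is supported in $I(r_0,\ell)$, vanishes at time $t_0+\ell^2$, and equals one on $I(r_0,\ell/2)\times[0,t_0]$. The term at $t=0$ has a favorable sign, and the derivatives of the cutoff are $O(\ell^{-2})$. We get
\begin{equation}\label{eq:qL1}
\int_0^{t_0}\!\!\int_{I(r_0,\ell/2)}q\,dr\,dt\le C(1+\mathcal F)\,\ell^{-6/5}.
\end{equation}
By Lemma~\ref{lem:local}, $|w|\le((2+\mathcal F)/\ell)^C$ on $I(r_0,\ell/4)\times[0,t_0]$. Proposition~\ref{prop:seed} then gives
\[
\bar K(r_0,t_0)\le C\log^2\bigl((2+\mathcal F)/\ell\bigr).
\]
Multiplying by $(2\ell)^{1/5}$ and taking the supremum, we find $\mathcal F\le C\log^2(2+\mathcal F)$. Thus $\mathcal F\le C$.

Let $T_0\le(R/8)^2$ and $0<h\le T'/2$. Cover $[3R/8,7R/8]$ by $O(h^{-1/2})$ intervals and use \eqref{eq:qL1} with $t_0=T'-h$ and $\ell=\sqrt h/2$. The integral of $q$ over $[3R/8,7R/8]\times[0,T'-h]$ is then at most $Ch^{-11/10}$. On this fixed interval apply Lemma~\ref{lem:local}, and apply Lemma~\ref{lem:heat}(i) to \eqref{eq:K}. Writing $\II'=[R/2,3R/4]$ and $k(t)=\max_{\II'}K(\cdot,t)$, and using H\"older's inequality in time, we obtain
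\begin{equation}\label{eq:univ}
|w|\le h^{-C_0}\ \text{ on }\II'\times[0,T'-h],\qquad\int_{T'-2h}^{T'-h}k\,dt\le Ch^{\frac15-\frac{11}{10}}=Ch^{-9/10}.
\end{equation}

\smallskip
\noindent\emph{The case $|b|=1$: large values do not cross the annulus.}
For $j\ge0$ let
\[
h_j=2^{-j-1}T',\qquad s_j=T'-2h_j,\qquad\rho_0=R/2,\qquad\rho_{j+1}=\rho_j+h_j^{1/40}.
\]
Thus $s_0=0$ and $s_{j+1}=s_j+h_j$. If $T_0$ is small, all $\rho_j$ lie in $\II'$. Let $y_*\ge1$ bound $|q|,|n|,|m|,|G|$ on $\{r\ge R/2\}$ at $t=0$; it does not depend on the layers. Put
\[
y_j(t)=y_*+C_1y_*^2t+s_j ,
\]
with $C_1$ chosen below and $T_0$ so small that $y_j\le2y_*$. We show by induction that the four functions are bounded by $y_j(t)$ on $\{r\ge\rho_j\}\times[0,s_j]$.

Assume this for some $j$. Write $h=h_j$ and $\lambda=h^{-19/20}$, and on $\{r\ge\rho_j\}\times[s_j,s_{j+1}]$ define
\[
\Phi=h^{-C_0}\exp\Bigl(C_2\int_{s_j}^t(\lambda^2+k)\,ds-\lambda(r-\rho_j)\Bigr).
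\]
By \eqref{eq:univ}, once $C_2$ is fixed and $T_0$ is small,
\begin{equation}\label{eq:Phi}
\Phi\le h^{-C_0}\exp\bigl(Ch^{-36/40}-h^{-37/40}\bigr)\le h\qquad\text{for }r\ge\rho_{j+1}.
\end{equation}
We claim that
\begin{equation}\label{eq:barrier}
|m|,|G|\le y_j+\Phi,\qquad|q|,|n|\le y_j+\Phi^2 .
\end{equation}
These bounds hold at $t=s_j$. By \eqref{eq:univ}, those for $q,n,m$ also hold at $r=\rho_j$. Suppose that \eqref{eq:barrier} holds up to some time with doubled right sides. Where $\Phi\le1$ we then have $|K|\le Cy_*$. Where $\Phi>1$ we have $r\in\II'$ by \eqref{eq:Phi}, and so $|K|\le k$. Therefore, with $C_1$ depending only on $a$,
\[
|K\gamma|+a|m|\le C_1y_*^2+C_1y_*(1+k)\Phi,\qquad|\gamma m|+\tfrac a2\le C_1y_*^2+C_1\Phi^2 .
\]
Note that $\Delta\Phi\le\lambda^2\Phi$ and $\Delta\Phi^2\le4\lambda^2\Phi^2$. With $C_2=C_1y_*+4$, the right sides of \eqref{eq:barrier} are thus supersolutions of the scalar equations \eqref{eq:red} and \eqref{eq:G} with these sources. Comparison gives \eqref{eq:barrier} without the factor two. By continuity in time, \eqref{eq:barrier} holds up to $s_{j+1}$. Together with \eqref{eq:Phi} and $y_j+h_j=y_{j+1}$, this completes the induction.

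Hence $w$ and $\gamma$ are bounded by $C$ on $\{r\ge3R/4\}\times[0,T']$. There $w-w(0)$ solves a heat equation with zero initial value, and with source and boundary values bounded by $C$. It follows that $|w(R,t)-w(R,0)|\le Ct$, and \eqref{eq:bdry} holds for $T_0$ small.
\end{proof}

\subsection{The doubling argument and the choice of the layers}
Fix $\ell_0\le R/4$ with $3\ell_0^2\le\min\{T,T_0\}$, and let
\[
\ell_j=2^{-j}\ell_0,\qquad t_0=\ell_0^2,\qquad t_{j+1}=t_j+\ell_j^2<3\ell_0^2 .
\]
Suppose that $T^*>3\ell_0^2$. Then Proposition~\ref{prop:sign} applies up to time $3\ell_0^2$, and we may define
\[
\MM_j=\int_{\DD_{\ell_j/2}}\Bigl(\frac{\bar z}{\ell_j^2}+\frac S{r^2}\Bigr)(x,t_j)\,dx .
\]
We record three facts. First, by \eqref{eq:qz},
\begin{equation}\label{eq:fact1}
\int_{\DD_{\ell_j/2}}\bar q(x,t_j)\,dx\le\MM_j .
\end{equation}
Second, $K\ge q-|n|\ge\frac q2-\frac{n^2}{2q}\ge\frac q2-\frac\Sigma{2b^2}$, so that
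\begin{equation}\label{eq:fact2}
\bar z\le\bar q\le2\bar K+b^{-2}S,\qquad k_-\le b^{-2}S .
\end{equation}
Third, integrating \eqref{eq:z} in time gives $(\partial_t-\Delta+a')\bar z\ge r^{-2}S$. Here $\bar z\ge0$, and $S\geq0$ is nondecreasing in time. The Dirichlet heat kernel of $\DD_\ell$ is at least $c\ell^{-2}$ on $\DD_{\ell/2}\times\DD_{\ell/2}$ at times in $[\ell^2/2,\ell^2]$. Duhamel's formula on $\DD_{\ell_j}\times[t_j,t_{j+1}]$ therefore yields
\begin{equation}\label{eq:fact3}
\bar z(\cdot,t_{j+1})\ge c\,\MM_j\qquad\text{on }\DD_{\ell_{j+1}} .
\end{equation}

\begin{lemma}\label{lem:double}
There is $\MM_*$, independent of $J$ and $A$, such that $T^*>3\ell_0^2$ implies $\MM_0<\MM_*$.
\end{lemma}

\begin{proof}
We show that, for $\MM_*$ large, $\MM_j\ge\mu:=2^j\MM_*$ implies $\MM_{j+1}\ge2\mu$. If $\MM_0\ge\MM_*$, then \eqref{eq:fact3} forces $\bar z(0,t_j)\to\infty$, which is impossible for a solution that is smooth on $[0,3\ell_0^2]$.

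Suppose then that $\MM_j\ge\mu$ and $\MM_{j+1}<2\mu$. Consider the set of radii
\[
\mathcal G=\bigl[e^{-\sqrt\mu},\tfrac14\ell_{j+1}\bigr]\cap\bigcup_{i\ge1}4^{-i}\ell_0\bigl[\tfrac52,\tfrac72\bigr].
\]
If $\MM_*$ is large in terms of $\ell_0$, then $\log(4/\ell_{j+1})\le\frac12\sqrt\mu$ for every $j$, and
\[
\int_{\mathcal G}\frac{dr}r\ge c\sqrt\mu .
\]
For $r_0\in\mathcal G$, the interval $I=I(r_0,r_0/8)$ meets no layer and lies in $(0,\ell_{j+1}/2)$. By \eqref{eq:fact1}, the integral of $q$ over $I\times[0,t_{j+1}]$ is at most $C\mu/r_0$. Lemma~\ref{lem:local} gives $|w|\le e^{C\sqrt\mu}$ on $\frac12I\times[0,t_{j+1}]$. So Proposition~\ref{prop:seed} applies at $(r_0,t_{j+1})$, and by \eqref{eq:fact2} it does so with $\Lambda\le C(\sqrt\mu+S)$. Combining \eqref{eq:fact3}, \eqref{eq:fact2} and \eqref{eq:seed}, we get at that point
\[
c\mu\le\bar z\le2k_++b^{-2}S\le C(\sqrt\mu+S)\log(\sqrt\mu+S).
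\]
For $\MM_*$ large this forces $S(r_0,t_{j+1})\ge\mu^{3/4}$. Integrating over $\mathcal G$, we obtain $\MM_{j+1}\ge c\mu^{5/4}\ge2\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:start}
Fix $J$. If $A$ is sufficiently large, $T^*>3\ell_0^2$ and $\MM_0<\MM_*$, then $\MM_0\ge cJ\ell_0^2$.
\end{lemma}

\begin{proof}
In this proof the constants in $O(\cdot)$ may depend on everything except $A$, and times are at most $t_0$. Fix $i\le J$ and let $I=4^{-i}\ell_0[1,2]$. Let $\chi\ge0$ be a cutoff supported in $\frac12I$ and equal to one on the support of $\psi_i$. By \eqref{eq:fact1} and the first part of Lemma~\ref{lem:local}, which does not involve $G(0)$,
\[
\|w\|_{L^1L^1(I)}=O(1),\qquad\|K\|_{L^{5/4}L^\infty(\frac12I)}=O(1).
\]
Equations \eqref{eq:red}, \eqref{eq:G} and Kato's inequality give
\[
\frac d{dt}\int\chi(|G|+|m|)\,dx\le2\|K\|_{L^\infty(\frac12I)}\int\chi(|G|+|m|)\,dx+O(1)\|m\|_{L^1(I)} .
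\]
Hence $\|\chi m\|_{L^\infty L^1}=O(A)$, and by interpolation $\|\chi m\|_{L^5L^1}=O(A^{4/5})$. Thus $\chi(K+a)m$ is $O(A^{4/5})$ in $L^1L^1$. Solving \eqref{eq:G}, we find
\[
\int\chi G(t)\,dx=A\int e^{\bar K(t)}\psi_i\,dx+O(A^{4/5}).
\]
On the other hand, $G(t)-G(0)=m(t)-m(0)-L\bar m(t)$. Choose $t\in[t_0/2,t_0]$ with $\|m(t)\|_{L^1(I)}=O(1)$. Moving $L$ onto $\chi$ gives
\[
\int\chi G(t)\,dx=A\int\psi_i\,dx+O(1).
\]
Comparing the two expressions,
\[
\int\bar K(t)\psi_i\,dx\le\int\bigl(e^{\bar K(t)}-1\bigr)\psi_i\,dx=O(A^{-1/5}).
\]
Since $\bar z(t)\ge\varepsilon t_0/2$, it follows from \eqref{eq:fact2} that, for large $A$,
\[
\int S(t_0)\psi_i\,dx\ge\int S(t)\psi_i\,dx\ge\tfrac14b^2\varepsilon t_0\int\psi_i\,dx .
\]
The last integral is a fixed multiple of $(4^{-i}\ell_0)^2$. So the $i$th layer contributes at least $ct_0=c\ell_0^2$ to $\int r^{-2}S(t_0)\,dx$. The layers are disjoint, and summing over $i$ proves the lemma.
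\end{proof}

\noindent\emph{Conclusion.}
With $c$ as in Lemma~\ref{lem:start}, choose $J$ so that $cJ\ell_0^2\ge\MM_*$, and then choose $A$ large as in that lemma. If $T^*>3\ell_0^2$, Lemma~\ref{lem:double} gives $\MM_0<\MM_*$, and Lemma~\ref{lem:start} then gives $\MM_0\ge\MM_*$. Hence the solution with initial velocity \eqref{eq:u0} has $T^*\le3\ell_0^2\le T$. By Lemma~\ref{lem:cont} its stress is unbounded as $t\uparrow T^*$. This proves Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take a smooth radial $\varphi$ supported in $\DD_\delta$, with $\varphi\le1+\delta$ and $\varphi(0)>1$. Apply Theorem~\ref{thm:main} with $T=\delta$ and $\tau_0=-\frac\varphi{2b}\Id$, for which $\Id+2b\tau_0=(1-\varphi)\Id$.
\end{proof}

\begin{remark}[The corotational case]\label{rmk:b0}
For $b=0$ every circular solution is global. Indeed, $\tr\tau$ then solves a damped heat equation, $q\equiv-\frac12$, and \eqref{eq:red} gives
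\[
(\partial_t-\Delta)(K^2+m^2)\le-2\Bigl(\frac4{r^2}+a\Bigr)\Bigl(K^2+m^2+\frac K2\Bigr)\qquad(r>0).
\]
The right side is nonpositive where $K^2+m^2\ge\frac14$, and $K^2+m^2$ equals $\frac14$ at the origin and at infinity. By the maximum principle $\tau$ is bounded, and Lemma~\ref{lem:cont} gives $T^*=\infty$. Thus \eqref{eq:OB} has circular solutions that blow up if and only if $b\ne0$. We make no claim about corotational solutions without symmetry.
\end{remark}

\end{document}
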